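\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title[Time changes, inversion and duality for ssMp's]
{Time changes, inversion and duality for self-similar Markov processes: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alili, Chaumont, Graczyk and \.Zak proved that a self-similar Markov process in
$\R^d\setminus\{0\}$ is a time changed Markov additive process, and that it is in weak
duality with its time changed inversion if and only if this Markov additive process is
reversible. We give a short, self-contained proof of both results under the original
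hypotheses. In place of Walsh's theorem on dual additive functionals, we reverse a Riemann
sum and average over an intermediate time. No Revuz measure, resolvent or Laplace inversion
is needed.
\end{abstract}

\maketitle

\section{Introduction}

The image of a Brownian motion under the inversion $Jx=x/\|x\|^2$ becomes, after a change of
time, a conditioned Brownian motion, see Yor \cite{yo}. The same is true of some processes
with jumps.

\begin{theo}[K.~Bogdan, T.~\.Zak, \cite{bz}]\label{BZ}
Let $\{X,\p_x\}$ be an isotropic stable L\'evy process in $\R^d$ with index $\alpha\in(0,2]$,
absorbed at the origin, and let $\gamma$ be the inverse of
$s\mapsto\int_0^s\|X_u\|^{-2\alpha}du$. Then $\{(JX_{\gamma_t})_{t\ge0},\p_{Jx}\}$ is the Doob
$h$-transform of $X$ for $h(x)=\|x\|^{\alpha-d}$.
\end{theo}

\noindent Alili, Chaumont, Graczyk and \.Zak \cite{acgz} explained this fact by two general
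theorems. The first represents every self-similar Markov process (ssMp) by a Markov additive
process (MAP), extending work of Lamperti \cite{la}, Kiu \cite{ki} and Chaumont, Pant\'{\i} and
Rivero \cite{cpr}. The second says that a ssMp and its time changed inversion are in duality
exactly when the MAP is reversible. They are Theorems \ref{lamperti} and \ref{main} below.

The original proof of the second theorem is the only one that we know in this generality. Its
decisive step, in both directions, is an appeal to Theorem 4.5 of Walsh \cite{wa}. That result,
which follows work of Revuz \cite{re}, concerns time changes by general dual additive
functionals and their Revuz measures. For positive ssMp's, Bertoin and Yor \cite{by} had
obtained the duality earlier by computing resolvents with a time reversal of the underlying
L\'evy process. Our purpose is to prove both theorems using only the definition of a standard
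process and basic measure theory.

Section \ref{sec2} treats time changes as maps on paths. Two composition rules then replace the
computations with inverse clocks, and they yield the Lamperti representation. The passage
through processes of index $0$ is implicit in \cite{acgz} and explicit in Siri-J\'egousse and
Wences \cite{sw}. Both papers quote from \cite{bg} the classical fact, going back to Volkonskii
\cite{vo}, that a time changed standard process is standard. We include the usual short
argument.

Section \ref{sec3} contains the main point, Lemma \ref{key}. Its statement is a special case of
Walsh's theorem, and the simplification lies in the proof. We first reverse time on a fixed
interval, as in \cite{wa} and \cite{by}. The semigroup property then expresses each side of the
desired duality at time $t$ as the same average,
\[
\frac1t\int_0^t\langle\wh q_uf,\,q_{t-u}g\rangle\,du ,
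\]
where $q$ and $\wh q$ are the time changed semigroups. This integrand is familiar from the
duality method of Section 4.4 in \cite{ek}, but we do not have to differentiate it, and we have
not met this use of it elsewhere. Finally Section \ref{sec4}, which is only an illustration,
recovers Theorem \ref{BZ}.

\section{Time changes and Lamperti representation of ssMp's}\label{sec2}

Our framework is that of \cite{acgz}. Let $E$ be a locally compact space with a countable base
and let $\delta$ be an isolated cemetery point, at which functions on $E$ are taken to vanish.
A \emph{path} is a right continuous map $w:[0,\infty)\to E\cup\{\delta\}$ which stays at
$\delta$ from its lifetime $\zeta=\inf\{t:w_t=\delta\}$ on and has left limits in $E$ on
$(0,\zeta)$. We set $w_\infty=\delta$. By a Markov process $\{Z,P_x\}$ we mean a standard one:
its trajectories are paths, its transition function is Borel, it is strong Markov in a complete
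right continuous filtration $(\mathcal F_t)$, and it is quasi-left continuous on $[0,\zeta)$.
In \cite{acgz} it is also required to have a reference measure, that is, a $\sigma$-finite
measure equivalent to all its potential measures. Our transformations preserve this property,
and we shall never use it.

For a continuous function $a:E\to(0,\infty)$ and a path $w$, put
\[
A_s=\int_0^sa(w_u)\,du,\qquad \tau_t=\inf\{s:A_s>t\},\qquad (T_aw)_t=w_{\tau_t}.
\]
The map $T_a$ is measurable for the $\sigma$-field generated by the coordinates. Since
$w([0,s])$ is relatively compact in $E$ for $s<\zeta$, the clock $A$ is a homeomorphism from
$[0,\zeta)$ onto $[0,A_\zeta)$. So $T_aw$ is the path with lifetime $A_\zeta$ which occupies
the position $w_s$ at time $A_s$, and for Borel $G\ge0$,
\begin{equation}\label{subst}
\int_0^{A_\zeta}G\big(u,(T_aw)_u\big)\,du=\int_0^\zeta G(A_s,w_s)\,a(w_s)\,ds .
\end{equation}
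In particular $\int_0^{A_s}b((T_aw)_u)\,du=\int_0^s(ab)(w_u)\,du$ for any other continuous
$b>0$. This proves the first of the two rules
\begin{equation}\label{rules}
T_bT_a=T_{ab},\qquad T_a\,\psi=\psi\,T_{a\circ\psi}.
\end{equation}
The second one, where $\psi$ is a homeomorphism of $E$ applied to paths pointwise, is the
definition of the clock. Note that $(T_cw)_t=w_{t/c}$ for a constant $c>0$.

\begin{lemma}\label{standard}
If $\{Z,P_x\}$ is a Markov process, then so is $\{T_aZ,P_x\}$, and the two have the same
reference measures.
\end{lemma}

\begin{proof}
As $\{\tau_t<s\}=\{A_s>t\}$, the $\tau_t$ are stopping times, and they are nondecreasing and
right continuous in $t$. Hence $\mathcal G_t=\mathcal F_{\tau_t}$ is a complete right
continuous filtration to which $Z'=T_aZ$ is adapted. If $\sigma$ is a $(\mathcal G_t)$-stopping
time and $\Gamma\in\mathcal G_\sigma$, then
\[
\Gamma\cap\{\tau_\sigma<s\}=\bigcup_{r\in\mathbb Q_+}\big(\Gamma\cap\{\sigma<r\}\big)\cap
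\{\tau_r<s\}\in\mathcal F_s .
\]
Thus $\tau_\sigma$ is an $(\mathcal F_t)$-stopping time and
$\mathcal G_\sigma\subset\mathcal F_{\tau_\sigma}$. Additivity of $A$ gives
$Z'_{\sigma+\cdot}=T_a(Z_{\tau_\sigma+\cdot})$, so the strong Markov property of $Z$ at
$\tau_\sigma$ gives that of $Z'$ at $\sigma$. If stopping times $\sigma_n$ increase to
$\sigma$, then $\tau_{\sigma_n}\uparrow\tau_\sigma<\zeta$ on $\{\sigma<A_\zeta\}$, so $Z'$
inherits quasi-left continuity. Its transition function is Borel because $T_a$ is measurable.
By (\ref{subst}), its potential measures are those of $Z$ multiplied by $a>0$.
\end{proof}

Now let $S$ be a locally compact subspace of the unit sphere of $\R^d$, $d\ge1$. The map
$\phi(y,z)=ye^z$ is a homeomorphism from $S\times\R$ onto a cone $H$, whose cemetery point is
denoted by $0$. A Markov process $\{X,\p_x\}$ in $H$ is a \emph{ssMp with index} $\alpha$ if,
for all $c>0$ and $x\in H$, the process
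\[
cT_{c^\alpha}X=(cX_{c^{-\alpha}t})_{t\ge0}
\]
has the same law under $\p_{x/c}$ as $X$ under $\p_x$. We allow any real $\alpha$. A Markov
process $\{(\theta,\xi),P_{y,z}\}$ in $S\times\R$ is a \emph{MAP} if, for all $y,z$, all
$s,t\ge0$ and Borel $f\ge0$,
\[
E_{y,z}\big[f(\theta_{t+s},\xi_{t+s}-\xi_t);\,t+s<\zeta\,\big|\,\mathcal F_t\big]
=\ind_{\{t<\zeta\}}\,E_{\theta_t,0}\big[f(\theta_s,\xi_s);\,s<\zeta\big].
\]
For $t=0$ this says that the transition function commutes with translations of the second
coordinate, and the case $t>0$ then follows by the Markov property. Since $\phi$ turns these
translations into dilations,
\begin{equation}\label{zero}
(\theta,\xi)\ \text{is a MAP}\quad\Longleftrightarrow\quad
Y=\theta e^{\xi}\ \text{is a ssMp with index }0 .
\end{equation}
Throughout, the starting laws are matched by $\p_{ye^z}=P_{y,z}$. We write $L_\beta$ for the
time change $T_a$ with $a(x)=\|x\|^\beta$.

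\begin{theorem}[\cite{acgz}]\label{lamperti}
If $(\theta,\xi)$ is a MAP with lifetime $\zeta$, then $X=L_\alpha(\theta e^\xi)$, that is
\[
X_t=\theta_{\tau_t}e^{\xi_{\tau_t}},\qquad
\tau_t=\inf\Big\{s:\int_0^{s\wedge\zeta}e^{\alpha\xi_u}du>t\Big\},
\]
is a ssMp with index $\alpha$ and lifetime $\int_0^\zeta e^{\alpha\xi_u}du$. Conversely, if $X$
is a ssMp with index $\alpha$ and lifetime $\zeta_X$, and $Y=L_{-\alpha}X$, then
$(\theta,\xi)=(Y/\|Y\|,\log\|Y\|)$ is a MAP with lifetime
$\int_0^{\zeta_X}\|X_u\|^{-\alpha}du$. The two constructions are inverse to each other.
\end{theorem}

\begin{proof}
By (\ref{rules}), $L_\beta(cT_{c^\kappa}w)=cT_{c^{\kappa+\beta}}L_\beta w$ for every path $w$
and all real $\kappa,\beta$. In view of Lemma \ref{standard}, $L_\beta$ therefore takes ssMp's
with index $\kappa$ to ssMp's with index $\kappa+\beta$. So $L_\alpha$ and its inverse
$L_{-\alpha}$ exchange the indices $0$ and $\alpha$, and (\ref{zero}) concludes the proof.
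\end{proof}

\section{Duality of time changed and inverted ssMp's}\label{sec3}

For a $\sigma$-finite measure $m$ on $E$, write $\langle f,g\rangle_m=\int_Efg\,dm$. Markov
processes $\{Z,P_x\}$ and $\{\wh Z,\wh P_x\}$ with semigroups $p_t$ and $\wh p_t$ are in (weak)
\emph{duality} with respect to $m$ if
\begin{equation}\label{dual}
\langle f,p_tg\rangle_m=\langle\wh p_tf,g\rangle_m\qquad
\text{for all $t\ge0$ and all Borel $f,g\ge0$.}
\end{equation}
Equivalently, $m(dx)p_t(x,dx')=m(dx')\wh p_t(x',dx)$ as measures on $E\times E$. All integrands
in this section are nonnegative, so Tonelli's theorem applies and infinite values are allowed.

\begin{lemma}\label{key}
If $Z$ and $\wh Z$ are in duality with respect to $m$, then $T_aZ$ and $T_a\wh Z$ are in
duality with respect to $\nu(dx)=a(x)m(dx)$.
\end{lemma}

\begin{proof}
Set $E_m=\int m(dx)E_x$ and $\wh E_m=\int m(dx)\wh E_x$. For $0=s_0<\dots<s_n=s$ and Borel
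$f_k\ge0$, the Markov property and $n$ applications of (\ref{dual}) give
\[
E_m\prod_{k=0}^nf_k(Z_{s_k})=\wh E_m\prod_{k=0}^nf_k(\wh Z_{s-s_k}).
\]
Hence $(Z_r)_{r\le s}$ on $\{s<\zeta\}$ and $(\wh Z_{s-r})_{r\le s}$ on $\{s<\wh\zeta\}$ have
the same $\sigma$-finite law on the product space $E^{[0,s]}$. On $\{s<\zeta\}$ the function
$r\mapsto a(Z_r)$ is c\`adl\`ag on $[0,s]$, so $A_s$ is the limit of the Riemann sums
$\frac sn\sum_{k=0}^na(Z_{ks/n})$. The same holds for the clock $\wh A_s$ of $\wh Z$, and these
sums are unchanged by reversal. Thus, for Borel $F\ge0$,
\[
E_m\big[F(Z_0,A_s,Z_s);\,s<\zeta\big]
=\wh E_m\big[F(\wh Z_s,\wh A_s,\wh Z_0);\,s<\wh\zeta\,\big].
\]
Replace $F(x,u,x')$ by $a(x)F(x,u,x')a(x')$ and integrate over $s>0$. On each side, one factor
$a$ turns $m$ into $\nu$, and the other performs the time change by (\ref{subst}). With $q_u$
and $\wh q_u$ denoting the semigroups of $T_aZ$ and $T_a\wh Z$, we get
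\begin{equation}\label{integrated}
\begin{split}
\int_0^\infty du\iint F(x,u,x')\,&\nu(dx)\,q_u(x,dx')\\
&=\int_0^\infty du\iint F(x,u,x')\,\nu(dx')\,\wh q_u(x',dx).
\end{split}
\end{equation}

Now fix $t>0$ and take $F(x,u,x')=f(x)\,\ind_{\{u<t\}}\,q_{t-u}g(x')$, which is Borel because
paths are right continuous. Since $q_uq_{t-u}=q_t$, identity (\ref{integrated}) reads
\[
t\,\langle f,q_tg\rangle_\nu=\int_0^t\langle\wh q_uf,\,q_{t-u}g\rangle_\nu\,du .
\]
The right side is unchanged when $(Z,f)$ and $(\wh Z,g)$ are exchanged, as the substitution
$u\mapsto t-u$ shows. It is therefore also equal to $t\,\langle\wh q_tf,g\rangle_\nu$.
\end{proof}

\begin{rem}
Taking $F(x,u,x')=f(x)e^{-\lambda u}g(x')$ in $(\ref{integrated})$ would lead back to the
resolvent method. Laplace inversion then gives duality for almost every $t$, and a regularity
argument is still needed. That argument requires care, since a $\sigma$-finite measure may
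admit no nonzero continuous integrable function. The choice of $F$ made above avoids both
steps.
\end{rem}

We come back to ssMp's. Let $\pi$ be a $\sigma$-finite measure on $S$, let $\Lambda_\pi$ be the
image of $\pi(dy)dz$ under $\phi$, and set
\[
\nu_\pi^\alpha(dx)=\|x\|^\alpha\Lambda_\pi(dx).
\]
When $\pi$ has a density with respect to surface measure, $\nu^\alpha_\pi$ is the measure
$\pi(x/\|x\|)\|x\|^{\alpha-d}dx$. A MAP is called \emph{reversible} with respect to
$\pi(dy)dz$ if, for every $t\ge0$, the measure
\[
\rho_t(dy,dy',dr)=\pi(dy)\,P_{y,0}(\theta_t\in dy',\,\xi_t\in dr)
\]
on $S\times S\times\R$ is symmetric in $y$ and $y'$.

\begin{theorem}[\cite{acgz}]\label{main}
Let $\{X,\p_x\}$ be a ssMp in $H$ with index $\alpha$ and lifetime $\zeta_X$, and let
$\{(\theta,\xi),P_{y,z}\}$ be its MAP. Define $\wh\p_x=\p_{x/\|x\|^2}$ and
\[
\wh X_t=\frac{X_{\gamma_t}}{\|X_{\gamma_t}\|^2},\qquad
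\gamma_t=\inf\Big\{s:\int_0^s\frac{du}{\|X_u\|^{2\alpha}}>t\Big\},
\]
for $t<\int_0^{\zeta_X}\|X_u\|^{-2\alpha}du$, with $\wh X_t=0$ afterwards. Then
$\{\wh X,\wh\p_x\}$ is a ssMp in $H$ with index $\alpha$ and lifetime
$\int_0^{\zeta_X}\|X_u\|^{-2\alpha}du$, and its MAP is $\{(\theta,-\xi),P_{y,-z}\}$. The
processes $X$ and $\wh X$ are in duality with respect to $\nu_\pi^\alpha$ if and only if
$(\theta,\xi)$ is reversible with respect to $\pi(dy)dz$.
\end{theorem}

\begin{proof}
Put $Y=\theta e^\xi$ and $\wh Y=JY=\theta e^{-\xi}$. Changing the sign of $\xi$ preserves
translation invariance, so $\{(\theta,-\xi),P_{y,-z}\}$ is a MAP. Since $X=L_\alpha Y$ and
$\|Jx\|=\|x\|^{-1}$, the rules (\ref{rules}) give
\[
\wh X=JL_{-2\alpha}X=JL_{-\alpha}Y=L_\alpha\wh Y .
\]
The assertions on $\wh X$ now follow from Theorem \ref{lamperti}. Moreover, $X$ and $\wh X$ are
obtained from $Y$ and $\wh Y$ by the same invertible time change. By Lemma \ref{key}, applied
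with $a(x)=\|x\|^{\alpha}$ and with $a(x)=\|x\|^{-\alpha}$, they are in duality with respect to
$\nu_\pi^\alpha$ if and only if $Y$ and $\wh Y$ are in duality with respect to $\Lambda_\pi$.

The latter condition is reversibility written in other coordinates, as observed in
\cite{acgz}. Indeed, let $p_t$ and $\wh p_t$ be the semigroups of $Y$ and $\wh Y$. By
translation invariance, $\Lambda_\pi(dx)p_t(x,dx')$ is the image of $\rho_t(dy,dy',dr)\,dz$
under the homeomorphism
\[
\Psi:S\times S\times\R\times\R\to H\times H,\qquad \Psi(y,y',r,z)=(ye^z,\,y'e^{z+r}).
\]
Likewise $\Lambda_\pi(dx')\wh p_t(x',dx)$ is the law of $(ye^{z'-r},y'e^{z'})$ under
$\rho_t(dy',dy,dr)\,dz'$. Setting $z=z'-r$, we see that it is the image of
$\rho_t(dy',dy,dr)\,dz$ under $\Psi$. The two images coincide if and only if $\rho_t$ is
symmetric in $y$ and $y'$.
\end{proof}

\section{Doob $h$-transforms of isotropic ssMp's}\label{sec4}

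A ssMp in $H=\R^d\setminus\{0\}$ is \emph{isotropic} if, for all $R\in O(d)$ and $x\in H$, the
law of $RX$ under $\p_x$ is that of $X$ under $\p_{Rx}$. An isotropic stable process absorbed
at the origin is such a process, and it is classical that it is in duality with itself with
respect to Lebesgue measure. So Theorem \ref{BZ} is contained in the next corollary. We follow
\cite{acgz} in comparing two dualities, but we use scaling instead of the Feller property to
remove the exceptional null set.

\begin{corollary}
Let $X$ be an isotropic ssMp with index $\alpha>0$, in duality with itself with respect to
Lebesgue measure, and let $h(x)=\|x\|^{\alpha-d}$. Then the semigroups $q_t$ of $X$ and
$\wh q_t$ of $\wh X$ satisfy
\begin{equation}\label{doob}
h(x)\,\wh q_t(x,dx')=q_t(x,dx')\,h(x'),\qquad t\ge0,\ x\in H .
\end{equation}
\end{corollary}

\begin{proof}
Let $\pi$ be the surface measure of the sphere (counting measure if $d=1$), so that
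$\nu_\pi^\alpha(dx)=h(x)dx$. Every $R\in O(d)$ commutes with $J$ and $L_\beta$, so $Y$ and
$\wh X$ are isotropic. Hence $\rho_t$ gives the same integral to a function $F(y,y',r)\ge0$ as
to the Haar average of $F(Ry,Ry',r)$ over $R$. This average is symmetric in $y$ and $y'$,
because some element of $O(d)$ exchanges these two points. The MAP is therefore reversible.

Theorem \ref{main} and the self-duality of $X$ now give, for Borel $f,g\ge0$,
\[
\int_H f\,h\,\wh q_1g\,dx=\int_H(q_1f)\,hg\,dx=\int_Hf\,q_1(hg)\,dx .
\]
Letting $g$ run through a countable determining family, we obtain (\ref{doob}) for $t=1$ and
almost every $x$. By scaling and isotropy, the set of pairs $(t,x)$ satisfying (\ref{doob}) is
invariant under $(t,x)\mapsto(c^\alpha t,cRx)$. So for every $x$, (\ref{doob}) holds for almost
every $t$. Tested against a continuous function with compact support in $H$, both sides are
right continuous in $t$, and the result follows.
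\end{proof}

\end{document}
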